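# A Monte Carlo algorithm with bounded relative error for rare events in cluster-cluster aggregation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct an importance sampling algorithm for the probability density $P(M,N,t)$ that $M$ aggregating monomers are reduced to $N$ clusters at time $t$. It applies to collision kernels of polynomial growth, with no assumption of smoothness, homogeneity or solvability. After a deterministic preparation of polynomial cost, it generates independent trajectories in $O(M^{3/2})$ operations each. We prove that the number of trajectories needed for a given relative error is bounded in $M$, provided the rare event does not contain a gel. This condition is verified for all bounded kernels at all scaled times, and for the standard unbounded kernels near the typical evolution. We also show that biasing the total time needs exponentially many samples for some bounded kernels, and that without the condition the problem is NP-hard.

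## 1. Introduction

Cluster-cluster aggregation (CCA), in which clusters merge irreversibly at a rate set by their masses, is a basic model of aerosols, colloids and polymers. Its typical evolution is described by the Smoluchowski equation [1–3]. Fluctuations are retained in the Marcus–Lushnikov model, where an atypical number of clusters has a probability that is exponentially small in the total mass $M$.

Dandekar, Rajesh, Subashri and Zaboronski [4] introduced a Monte Carlo algorithm for these probabilities. It updates a trajectory by local moves and biases its duration by a factor $e^{wt}$. They proved ergodicity and measured autocorrelation times for the constant kernel, but gave no bound on the cost of reaching a prescribed accuracy.

Later work obtained an action for general kernels and explicit results for the constant, sum and product kernels [5]. For the product kernel there is also an exact formula at finite $M$ [6]. Rigorous large deviation results are available under a cutoff on cluster sizes [7], and as upper and partial lower bounds in the presence of gelation [8]. These general results concern $M^{-1}\ln P$ and do not determine $P$ to a given relative error. For that purpose, the only general method with a guarantee known to us is to solve the master equation, which has $e^{\Theta(\sqrt M)}$ states. Importance sampling schemes for related systems rely on solving or approximating a high-dimensional control problem [9,10].

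Can $P$ be computed in polynomial time for a kernel that is not solvable? In this paper we establish the following.

1. For kernels of polynomial growth, the gel-free part of $P$ can be estimated without bias, at polynomial cost, with variance $O(P^2)$ (Theorem 1).
2. The remaining part is negligible for every bounded positive kernel. It is also negligible near the typical evolution for the Brownian, sum and product kernels, before gelation (Theorem 2).
3. For one bounded kernel, the method of [4] needs exponentially many samples for every bias, even with perfect equilibration (Theorem 3).
4. Without a restriction on large clusters, approximating $P$ within a factor $e^M$ is NP-hard (Theorem 4).

Several ingredients come from earlier work. The description of a trajectory as a gas of interacting trees is that of [7]. Enumerating a low-rank part of an interaction and controlling the rest follows the approach of Koehler, Lee and Risteski to Ising models [11]. We also use umbrella windows [12], Boltzmann sampling [13], deterministic completion of a sample [14], and the conditional gradient method [15].

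Section 2 defines the model. Section 3.1 describes the algorithm, and Secs. 3.2 and 3.3 bound its cost and variance. Sections 3.4–3.6 prove Theorems 2–4, and Sec. 4 discusses the results.

## 2. Model

Initially there are $M$ clusters of mass 1. Each pair of clusters with masses $i,j$ merges at rate $K(i,j)=K(j,i)\ge0$. Let $N_m(s)$ be the number of clusters of mass $m$ at time $s$, let $N(s)$ be their total number, and let $\mathcal R(s)$ be the total collision rate. Write $p_k(t)=\Pr[N(t)=k]$.

As in [4], $P=P(M,N,t)$ is the density of the time of the $(M-N)$-th collision. With $n=N+1$,
$$P=\mathbb E[\mathcal R(t);\,N(t)=n].$$

We work in the large deviation regime. Fix $0<\gamma<1/2$, put $\Phi=N/M$ and $\tau=Mt$, and suppose that $\gamma\le\Phi\le1-\gamma$ and $\gamma\le\tau\le1/\gamma$. With $m_0=\lceil4/\gamma\rceil$ and $\alpha\ge0$, we assume
$$K(i,j)\le\kappa(ij)^\alpha\ \text{ for all } i,j,\qquad K(i,j)\ge1/\kappa\ \text{ for } i,j\le m_0. \tag{1}$$
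Every positive kernel of polynomial growth satisfies (1) for some $\kappa,\alpha$. The kernel may also be supplied as a table depending on $M$.

Fix $q\ge1$ with $q>\alpha$, and $B>m_0^{2q}$. Define
$$Q=\sum_m m^{2q}N_m(t),\qquad P_B=\mathbb E[\mathcal R(t);\,N(t)=n,\ Q\le BM].$$
We call $P_B$ the gel-free part of $P$. The ratio $P_B/P$ is the probability of $Q\le BM$ conditional on the rare event. For $\alpha<1$ we may take $q=1$, and then $Q$ is the second moment, whose divergence is the usual signal of gelation.

Below, $M$ is large, and $C,c>0$ denote constants depending only on $\kappa,\alpha,q,\gamma,B$. Costs count arithmetic operations on real numbers, evaluations of elementary functions, and uniform random draws.

We use two elementary facts. First, among at least $n$ clusters, at least $\gamma M/2$ have mass at most $2/\gamma$. Hence
$$\mathcal R\ge cM^2\quad\text{whenever there are at least } n \text{ clusters}. \tag{2}$$
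Second, rescaling the collision times to $[0,1]$ shows that
$$t^{-(M-k)}p_k(t)\ \text{ is non-increasing in } t. \tag{3}$$

## 3. Results

### 3.1 Monte Carlo algorithm

The algorithm generates the histories of the final clusters independently, in a self-consistent field. It then corrects for their interaction by an exact weight.

**Trees.** Divide the scaled interval $[0,\tau]$ into $J$ cells of width $\Delta$. Here $J$ is the least multiple of $\ell$ exceeding $M^{2q+1}$, and $\ell$ is a constant chosen below.

A *tree* $T$ is a plane rooted binary tree whose mergers carry cell numbers that do not decrease towards the root. Let $m(T)$ be its number of leaves, and put
$$v(T)=m(T)^q,\qquad \omega_T=\prod_{\text{mergers }(i,j)}\tfrac12\Delta K(i,j).$$
We keep only trees with $\omega_T>0$ and $v^2\le BM$. A *forest* is a vector $\mu$ of tree multiplicities with $n$ trees and total mass $M$. We write $\langle f,x\rangle=\sum_Tf(T)x_T$, and extend functions of trees linearly to vectors.

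Given a forest, draw each merger time uniformly in its cell. Call the outcome *ordered* if the times increase towards the roots. Then, exactly,
$$P_B=\frac{M!}{M^M}\sum_{\mu:\,Q\le BM}\Omega(\mu)\,\mathbb E_{\rm times}\Big[\mathcal R(t)e^{-\int_0^t\mathcal R};\ \text{ordered}\Big],\qquad \Omega(\mu)=\prod_T\frac{(M\omega_T)^{\mu_T}}{\mu_T!}. \tag{4}$$
Indeed, a history of labelled monomers has density $e^{-\int\mathcal R}\prod K$. It corresponds to $n!\,2^{M-n}$ lists of plane trees with labelled leaves. Each unlabelled list has $M!$ labellings, and each cell has real duration $\Delta/M$.

Let $\xi_i(T,k)$ count the clusters of mass $i$ inside cell $k$ when every merger is placed at the right end of its cell. Define
$$V(T,T')=\Delta\sum_{k,i,j}K(i,j)\,\xi_i(T,k)\,\xi_j(T',k),\qquad \|x\|=\max_k\sum_i i^q|\xi_i(x,k)|.$$
Since $q\ge1$, we have $\|x\|\le\sum_Tv(T)|x_T|$.

**Windows.** Group the cells into $\ell$ equal blocks. For $i\le L$, let $\phi_{il}(T)$ be the average of $\xi_i(T,\cdot)$ over block $l$. This gives a vector $\phi$ of $d=L\ell$ collective variables. Split $V=V_0+V_1$, where
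$$V_0(T,T')=\frac\tau\ell\sum_l\sum_{i,j\le L}K(i,j)\phi_{il}(T)\phi_{jl}(T').$$

Terms with $\max(i,j)>L$ contribute at most $\kappa\tau L^{\alpha-q}v(T)v(T')$ to $V_1$. The other terms are covariances within blocks, each bounded by a product of oscillations. A tree contains at most $m/i$ clusters of mass $i$, each created and destroyed at most once. So the oscillations of $\xi_i(T,\cdot)$ sum to at most $2m/i$, and these terms contribute at most $4\kappa\tau L^{2q}v(T)v(T')/\ell$.

We can therefore choose $L$, and then $\ell$, independently of $M$ so that
$$|V_1(T,T')|\le\frac{v(T)v(T')}{50(2+2^q)^2B^*},\qquad B^*=B+3\cdot4^q. \tag{5}$$
Put $\Lambda=\kappa\tau L^{2q+1}$ and $W(x,x')=V(x,x')+\Lambda\,\phi(x)\cdot\phi(x')$. With $C_W=\kappa\tau+\Lambda\ell$,
$$W(x,x)\ge V_1(x,x),\quad |W(x,x')|\le C_W\|x\|\|x'\|,\quad |V_1(x,x')|\le2\kappa\tau\|x\|\|x'\|. \tag{6}$$
If $K$ is positive semidefinite, we instead take $d=0$, $\ell=1$, $W=V$ and $V_1=0$. Then (5) and (6) still hold.

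A *window* is a point $y$ of the grid in $[0,1]^d$ with spacing $1/\lceil\sqrt M\rceil$. Define
$$\mathcal E_y(x)=\tfrac12V(x,x)+\tfrac12\Lambda|\phi(x)-y|^2,\qquad \chi_y(\mu)=\frac{e^{-\Lambda M|\phi(\mu)/M-y|^2/2}}{S(\mu)},$$
where $S(\mu)$ makes $\sum_y\chi_y=1$. Since $\phi(\mu)/M\in[0,1]^d$, we have $c\le S\le C$.

**Preparation.** Let
$$\mathcal C=\{x\ge0:\ \langle1,x\rangle=n/M,\ \langle m,x\rangle=1,\ \langle v^2,x\rangle\le B\},\qquad H(x)=\sum_Tx_T\Big(\ln\frac{x_T}{\omega_T}-1\Big).$$
Choose $x^0\in\mathcal C$ supported on masses $1,2,3,m_0$, with weight at least $c$ on each, and proportional to $\omega$ within each mass. This is possible because $M/n$ is bounded away from $1$ and $m_0$.

In each window, start from $x=x^0$ and repeat these steps.

1. Set $g=\nabla\mathcal E_y(x)$. Let $\lambda$ minimize $H+\langle g,\cdot\rangle$ on $\mathcal C$.
2. If $\|\lambda-x\|\le M^{-1/2}$, stop. Otherwise replace $x$ by $x+\eta_0(\lambda-x)$, where $\eta_0=\min\{1,1/(4BC_W)\}$.

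The point $x^0$ can be perturbed within $\mathcal C$ to a positive vector with $\langle v^2,x\rangle<B$. Hence Lagrange multipliers exist, and
$$\lambda_T=\omega_Te^{-g(T)+u_{m(T)}},\quad u_m=a_0+a_1m-\theta m^{2q},\quad\theta\ge0,\quad\theta(\langle v^2,\lambda\rangle-B)=0. \tag{7}$$
Let $\lambda^{(m)}$ be the total weight that $\lambda$ gives to mass $m$, and let $\hat\lambda_m$ be its normalized restriction to that mass. On stopping, record
$$A_y=\exp\big[n(1-a_0)-a_1M+\theta BM+M\langle g,x\rangle-M\mathcal E_y(x)\big],\qquad A=\sum_yA_y.$$

**Sampling.**

1. Choose a window $y$ with probability $A_y/A$.
2. For $m\ge3$, draw independent Poisson numbers $N_m$ with means $M\lambda^{(m)}$. Determine $N_1,N_2$ from $\sum N_m=n$ and $\sum mN_m=M$. If either is negative, return $0$.
3. Draw $N_m$ independent trees from each $\hat\lambda_m$, forming $\mu$. Draw the merger times uniformly in their cells. If $Q>BM$ or the outcome is not ordered, return $0$.
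4. Otherwise return
$$\hat P=\frac{M!}{M^M}\,\frac A{A_y}\,\frac{\Omega(\mu)}{\Pr_y(\mu)}\,\chi_y(\mu)\,\mathcal R(t)\,e^{-\int_0^t\mathcal R}. \tag{8}$$

Here $\Pr_y(\mu)$ is the probability of generating $\mu$ in window $y$. Let $\Pi$ be the product of the Poisson probabilities of $N_1$ and $N_2$, with means $M\lambda^{(1)}$ and $M\lambda^{(2)}$. By (7),
$$\Omega(\mu)/{\Pr}_y(\mu)=\Pi\exp\big[n(1-a_0)-a_1M+\theta Q+\langle g,\mu\rangle\big]. \tag{9}$$

**Theorem 1.** *Assume (1). The preparation costs $O(M^{d/2+2q+3})$ operations, where $d$ is independent of $M$, and $d=0$ for positive semidefinite kernels. Each independent sample then costs $O(M^{3/2})$ operations, and*
$$\mathbb E\hat P=P_B,\qquad \mathbb E\hat P^2\le CP^2.$$

By Chebyshev's inequality, the mean of $O(\epsilon^{-2})$ samples is within $\epsilon P$ of $P_B$ with probability at least $3/4$. Multiplying $\hat P$ by a bounded function of the trajectory gives the same guarantee for averages over the rare trajectories.

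### 3.2 Cost of the algorithm

**Lemma 1.** *The iteration stops after $O(M)$ steps. At each step, $|a_0|,|a_1|,\theta\le C$ and $\lambda^{(1)},\lambda^{(2)},\lambda^{(3)}\ge c$.*

*Proof.* Put $z_m^0=\sum_{m(T)=m}\omega_T$. There are fewer than $4^m$ tree shapes, so $z_m^0\le e^{Cm^2}$. Trees that add one monomer at a time give $z_m^0\ge c$ for $m\le m_0$.

The log-sum inequality and $r(\ln r-1)\ge-mr-e^{-m}$ then give $H\ge-C$ on $\mathcal C$. Also $H(x^0)\le C$, and on $\mathcal C$ we have $0\le\mathcal E_y\le C$ and $|g|\le Cv$.

By (7), $\langle u,x'-\lambda\rangle\ge0$ for every $x'\in\mathcal C$. Therefore
$$H(x)-H(\lambda)+\langle g,x-\lambda\rangle\ \ge\ \sum_T\Big(x_T\ln\frac{x_T}{\lambda_T}-x_T+\lambda_T\Big)\ \ge\ \sum_T(\sqrt{x_T}-\sqrt{\lambda_T})^2\ \ge\ \frac{\|x-\lambda\|^2}{4B}.$$
The last step is Cauchy–Schwarz with $\langle v^2,x+\lambda\rangle\le2B$. By convexity of $H$ and (6), each update lowers $H+\mathcal E_y$ by at least
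$$\Big(\frac{\eta_0}{4B}-\frac{\eta_0^2C_W}2\Big)\|x-\lambda\|^2\ge\frac{\eta_0}{8BM}.$$
This proves the first claim.

For $m\le m_0$, the quantity $\lambda^{(m)}e^{-u_m}$ lies between two positive constants. Since $\lambda^{(m)}\le1$, we get $u_m\le C$. On the other hand,
$$\langle u,x^0\rangle\ge\langle u,\lambda\rangle=H(\lambda)+n/M+\langle g,\lambda\rangle\ge-C.$$
Thus $u_1,u_2,u_3$ are bounded on both sides. These three values determine $a_0,a_1,\theta$ linearly, and the second claim follows. ∎

The trees are never enumerated, since only the profile $\xi_i(x,k)$ of $x$ is needed. The gradient has the form $g(T)=\Delta\sum_{i,k}h_i(k)\xi_i(T,k)$. For cell $k$ in block $l$,
$$h_i(k)=\sum_jK(i,j)\xi_j(x,k)+\mathbf 1_{i\le L}\frac{\Lambda\ell}\tau\big(\phi_{il}(x)-y_{il}\big).$$
Splitting a tree at its root shows that $\sum_{m(T)=m}\omega_Te^{-g(T)}=z_m(J)$, where
$$z_m(k)=e^{-\Delta h_m(k)}z_m(k-1)+\frac\Delta2\sum_{i+j=m}K(i,j)z_i(k)z_j(k),\qquad z_m(0)=\delta_{m,1}. \tag{10}$$
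Masses are at most $\sqrt{BM}$, so this table costs $O(JM)$. The profile of $\lambda$ is
$$\xi_i(\lambda,k)=-\Delta^{-1}\frac{\partial}{\partial h_i(k)}\sum_mz_m(J)e^{u_m},$$
with $u$ held fixed. One backward pass through (10) computes it at the same cost.

The three multipliers maximize the concave function $a_0n/M+a_1-\theta B-\sum_mz_m(J)e^{u_m}$ over $\theta\ge0$. By Lemma 1, the maximum lies in a fixed box and the function is uniformly strongly concave near it. The ellipsoid method therefore finds the multipliers to accuracy $e^{-M}$ within the same budget. We treat them as exact: such an error is absorbed in the constants below, and (8) is unbiased for any values.

There are $O(M^{d/2})$ windows and $O(M)$ steps in each, which gives the stated preparation cost.

To draw a tree, read (10) backwards. The cell of a merger is found by bisection, because $z_m(k)\exp[\Delta\sum_{k'\le k}h_m(k')]$ is a cumulative weight. Choosing the two masses and updating $\mathcal R$ cost $O(\sqrt M)$ per merger. Stored partial sums of $h$ give $\langle g,\mu\rangle$, and $S$ factorizes over coordinates. A sample therefore costs $O(M^{3/2})$.

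### 3.3 Variance of the estimator

We first need a concentration estimate that uses only a second moment. Its proof combines a self-normalized exponential inequality, of the kind in [16], with decoupling [17].

**Lemma 2.** *Let $\mu$ be a Poisson process on a finite set, with intensity $\nu$ satisfying $\langle v^2,\nu\rangle\le\sigma$. Put $X=\mu-\nu$ and $G=\{\langle v^2,\mu\rangle\le\sigma\}$.*

*(i) If $|f|\le av$, then $\mathbb E[e^{\langle f,X\rangle};G]\le e^{a^2\sigma}$.*

*(ii) Let $D$ be symmetric with $|D(T,T')|\le v(T)v(T')/(50\sigma)$, and put $U=D(X,X)-\sum_T\mu_TD(T,T)$. Then $\mathbb E[e^{2U};G]\le2$.*

*Proof.* The inequality $e^{r-r^2/2}\le1+r+r^2/2$ and the Poisson exponential formula give
$$\mathbb E\exp\big[\langle f,X\rangle-\tfrac12\langle f^2,\mu+\nu\rangle\big]\le1. \tag{11}$$
This proves (i). Applying (i) to a Gaussian multiple of $f$ and averaging gives
$$\mathbb E\big[e^{\langle f,X\rangle^2/(8a^2\sigma)};G\big]\le\sqrt2. \tag{12}$$

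For (ii), assign the points by fair coins to two independent Poisson processes $\mu_1,\mu_2$. Define $X_k$ and $G_k$ for them in the same way, so that $G\subset G_1\cap G_2$. Since $U=4\,\mathbb E[D(X_1,X_2)\mid\mu]$, Jensen's inequality gives
$$\mathbb E[e^{2U};G]\le\mathbb E[e^{\langle f,X_1\rangle};G_1\cap G_2],\qquad f=8D(\cdot,X_2).$$
Apply Cauchy–Schwarz, and then (11) to $2f$ conditionally on $\mu_2$. The square of the right side is at most
$$\mathbb E\big[e^{2\langle f^2,\mu_1+\nu/2\rangle};G_1\cap G_2\big].$$

On $G_1$ we have $\langle v^2,\mu_1+\nu/2\rangle\le2\sigma$. So by convexity, the exponential is at most a convex combination of $1$ and the variables $e^{4\sigma f(T)^2/v(T)^2}$, with weights depending only on $\mu_1$. Each $f(T)/v(T)$ has the form $\langle f',X_2\rangle$ with $|f'|\le av$ and $a=8/(50\sigma)$. Since $4\sigma\le1/(8a^2\sigma)$, (12) bounds the expectation by $\sqrt2$. ∎

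Now fix a window. Expanding the quadratic function $\mathcal E_y$ about $x$ and using (9), we obtain
$$\Omega(\mu)e^{-M\mathcal E_y(\mu/M)}=A_y{\Pr}_y(\mu)\Gamma_y(\mu), \tag{13}$$
where
$$\Gamma_y=\Pi\exp\Big[\theta(Q-BM)-\frac{W(X+e,X+e)}{2M}\Big],\qquad X=\mu-M\lambda,\quad e=M(\lambda-x).$$
The stopping rule gives $\|e\|\le\sqrt M$. Set $\Gamma_y=0$ if $N_1$ or $N_2$ is negative.

**Lemma 3.** *In every window, $\mathbb E_y\Gamma_y\ge c/M$ and $\mathbb E_y[\Gamma_y^2;Q\le BM]\le C/M^2$.*

*Proof.* For a tree $T$ of mass $m$, define the vector
$$\psi_T=\delta_T+(m-2)\hat\lambda_1-(m-1)\hat\lambda_2.$$
It vanishes for the monomer, and it has mean zero when $T$ is drawn from $\hat\lambda_2$. Moreover $\sum_{T'}v(T')|\psi_T(T')|\le(2+2^q)v(T)$. Since $X$ has zero total number and mass, $X=\sum_TX_T\psi_T$.

*Lower bound.* Let $\mu'$ be the Poisson part of $\mu$, consisting of the trees with $m\ge3$. For $k=1,2$, the difference $D_k=N_k-M\lambda^{(k)}$ is a centred linear function of $\mu'$. Its variance is at most $BM$ and its coefficients are at most $\sqrt{BM}$.

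By Bernstein's inequality and Lemma 1, the event $\mathcal G$ that $|D_k|\le M\lambda^{(k)}/2$ for $k=1,2$ has probability at least $1-Ce^{-c\sqrt M}$. On this event, Stirling's formula gives
$$\Pi\ge cM^{-1}e^{-C(D_1^2+D_2^2)/M}.$$

Put $\bar X=\sum_{m(T)\ge3}X_T\psi_T$. Averaging over the independent dimers adds only $O(M)$ to the quadratic form. Hence, on $\mathcal G$, we have $\mathbb E[\ln(M\Gamma_y)\mid\mu']\ge Y-C$, where
$$Y=-C\frac{D_1^2+D_2^2}M+\theta(Q-BM)-\frac{W(\bar X+e,\bar X+e)}{2M}.$$
Regard $Y$ as a quadratic polynomial in $\mu'$, also outside $\mathcal G$. Its middle term has mean zero by (7). Also,
$$\mathbb E\,W(\bar X+e,\bar X+e)=M\sum_{m(T)\ge3}\lambda_TW(\psi_T,\psi_T)+W(e,e)\le CM.$$
Thus $\mathbb EY\ge-C$. Since $\theta\le C$, we also have $\mathbb EY^2\le M^C$, and so $\mathbb E[Y\mid\mathcal G]\ge-C$. Jensen's inequality proves the lower bound.

*Upper bound.* Lemma 1 gives $\Pi\le C/M$. Define
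$$D(T,T')=-V_1(\psi_T,\psi_{T'})/M,\qquad f(T)=-2V_1(\psi_T,e)/M,$$
and form $U$ from $D$ as in Lemma 2. By (5), $D$ satisfies the hypothesis of that lemma with $\sigma=B^*M$. By (6), $|f|\le Cv/\sqrt M$. On $Q\le BM$, both $\sum_T\mu_TD(T,T)$ and $V_1(e,e)/M$ are bounded, so
$$\Gamma_y^2\le CM^{-2}e^{U+\langle f,X\rangle}.$$

It remains to replace $\mu$ by a Poisson process. The exponent is unaffected by the monomers, and by the intensity used to centre the dimers. Appending an independent dimer from $\hat\lambda_2$ changes it by a term of conditional mean zero.

Take the dimers of $\mu$ to be the first $N_2\le M$ members of an independent sequence. Let $\mu^*$ consist of $\mu'$ and the first $N^*$ members, where $N^*$ is an independent Poisson variable of mean $2M$. Then $\mu^*$ is a Poisson process. With probability at least $1/2$ we have $M\le N^*\le3M$, and then $Q(\mu)\le BM$ implies $Q(\mu^*)\le B^*M$. Jensen's inequality over the appended dimers gives
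$$\mathbb E_y\big[e^{U+\langle f,X\rangle};Q\le BM\big]\le2\,\mathbb E\big[e^{U^*+\langle f,X^*\rangle};Q(\mu^*)\le B^*M\big].$$
The right side is bounded by Cauchy–Schwarz and Lemma 2. ∎

*Proof of Theorem 1.* The costs were obtained in Sec. 3.2. Unbiasedness follows from (4), (8) and $\sum_y\chi_y=1$.

For the variance, note that $\sum_{i,j}K(i,j)N_iN_j\le\kappa M^{2q}$ in every configuration. Rounding the merger times changes the configuration for a scaled time of at most $M\Delta$. The self-pairs counted in $V$ contribute at most $\kappa\tau Q/(2M)$. Hence, on $Q\le BM$,
$$\int_0^t\mathcal R\ge\frac{V(\mu,\mu)}{2M}-C,\qquad \mathcal R(t)\le CM^2.$$
Equations (8) and (13) now give $\hat P\le C(M!/M^M)AM^2\Gamma_y\mathbf 1_{Q\le BM}$. By Lemma 3,
$$\mathbb E\hat P^2\le C\big(MA\,M!/M^M\big)^2. \tag{14}$$
The lower bound of Lemma 3, summed over windows using (13), gives
$$A\le CM\sum_\mu\Omega(\mu)e^{-V(\mu,\mu)/2M}. \tag{15}$$

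To compare this sum with a true probability, divide $[0,\tau]$ into $J+M$ equal cells. If a merger has cell number $k$ and produces mass $m$, place it anywhere in the new cell $k+m$. The resulting history is ordered. For given tree shapes, different assignments of cells give disjoint sets of histories.

The volume changes by a factor at least $(J/(J+M))^M\ge c$. Each merger moves by at most $M\Delta$, so
$$\int_0^t\mathcal R\le V(\mu,\mu)/2M+\kappa M^{2q+1}\Delta\le V(\mu,\mu)/2M+C.$$
Therefore $M!/M^M$ times the sum in (15) is at most $Cp_n(t)$. By (2), $P\ge cM^2p_n(t)$. Substituting in (14) completes the proof. ∎

### 3.4 Rare events without a gel

We now identify cases in which $P_B$ may be replaced by $P$. Let $\rho_m(s)$ solve the Smoluchowski equation in scaled time, starting from monomers. In this subsection, constants may depend on the fixed kernel.

**Theorem 2.** *Let $K$ be a positive kernel. In each of the following cases there is a constant $B$ such that*
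$$1-P_B/P\le C\exp(-M^{1/(2q)}).$$

*(a) $K$ is bounded, and $(\tau,\Phi)$ is anywhere in the regime of Sec. 2.*

*(b) Either $K\le\kappa(i+j)$ and $\tau_0>0$, or $K\le\kappa ij$ and $0<\kappa\tau_0<1$. The pair $(\tau,\Phi)$ lies in a neighbourhood of $(\tau_0,\Phi_0)$ that is independent of $M$, where $\Phi_0=\sum_m\rho_m(\tau_0)$.*

Case (b) includes the Brownian and sum kernels and the kernels $(ij)^{\beta/2}$, $0\le\beta\le2$, considered in [4].

**Corollary.** *For every bounded positive kernel and fixed $\gamma$, $P$ can be computed to relative error $\epsilon$, with probability $3/4$, in time polynomial in $M$ and $1/\epsilon$.*

Indeed, take $q=1$ and use Theorems 1 and 2 when $\epsilon\ge Ce^{-\sqrt M}$. For smaller $\epsilon$, the master equation has only $e^{O(\sqrt M)}=\epsilon^{-O(1)}$ states. Since $P\ge M^{-CM}$, polynomially many terms of its nonnegative uniformization series suffice.

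In both cases of Theorem 2, $cM^2\le\mathcal R(t)\le CM^2$. It is therefore enough to bound $\Pr[Q>BM\mid N(t)=n]$.

**Lemma 4.** *Fix $\vartheta>0$, $L_0$ and $C_0$, and put $a(m)=e^{\vartheta m}-1$. Let $\Psi_k$ be the sum of $\prod a(m)$ over ordered $k$-tuples of distinct final clusters heavier than $L_0$. Suppose that, conditionally on $N(t)=n$, an event $\mathcal G$ satisfies $\mathbb E[\Psi_k;\mathcal G]\le2(C_0M)^k$ for all $k$. Then, for some constant $B$, the conditional probability of $Q>BM$ is at most $\Pr[\mathcal G^c]+2\exp(-M^{1/(2q)})$.*

*Proof.* Put $\varepsilon=M^{1/(2q)-1}$ and $Y=\sum\ln(1+\varepsilon a(m))$, summed over those clusters. Expanding the product gives $\mathbb E[e^Y;\mathcal G]\le2e^{C_0\varepsilon M}$. So $Y\le(C_0+1)M^{1/(2q)}$ except with the stated probability.

A cluster with $\varepsilon a\le1$ has $m^{2q}\le C\varepsilon^{-1}\ln(1+\varepsilon a)$. There are at most $Y/\ln2$ other clusters, and each has $\vartheta m\le\ln(1+\varepsilon a)+\ln M$. Thus
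$$Q\le L_0^{2q}M+C\big(Y/\varepsilon+Y^{2q}+Y\ln^{2q}M\big)\le BM.\qquad∎$$

*Proof of Theorem 2(a).* Let $K\le\kappa$ and $n'\ge n$. The master equation, with (2) and (3), gives
$$cM^2p_{n'+1}-\kappa M^2p_{n'}\le\dot p_{n'}\le Mp_{n'}/t.$$
Hence $p_{n'+1}\le A_0p_{n'}$ for a constant $A_0$.

Take $L_0=0$. Define $\Psi_k(s)$ using only those final clusters whose last merger has occurred by time $s$, including the final monomers. Put
$$F_k(s)=\frac1{M^kp_n(t)}\sum_{n'\ge n}(2A_0)^{n-n'}\,\mathbb E[\Psi_k(s);N(t)=n'].$$
Then $F_k(0)\le2a(1)^k$.

An increase of $\Psi_k(s)$ is caused by a last merger, say of masses $i$ and $j$. Delete that merger. This increases $n'$ by one, and increases $\mathcal R$ by at most $2\kappa M$. The density of the old history is thus at most $\kappa e^{2\kappa\tau}$ times that of the new one. Both pieces have had their last merger before $s$. Using $a(i+j)=a(i)a(j)+a(i)+a(j)$ and summing over the pieces, we find
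$$\dot F_k\le D_0Mk(F_{k+1}+F_k),\qquad D_0=2A_0\kappa e^{2\kappa\tau}.$$

Let $\dot G=D_0M(G^2+G)$ with $G(0)=a(1)$. For a small constant $\vartheta$ we have $G(t)\le1$. The functions $2G^k$ satisfy the same hierarchy with equality, and $F_{M+1}=0$. Downward induction on $k$ gives $F_k(t)\le2G(t)^k\le2$. Lemma 4 now applies. ∎

*Proof of Theorem 2(b).* In both cases $K\le\kappa'ij$ for some $\kappa'$. We use the truncated systems of Norris,
$$\dot\rho_i^L=\tfrac12\sum_{j+j'=i}K(j,j')\rho_j^L\rho_{j'}^L+\rho_i^L\sum_{j\le L}\big(\kappa'ij-K(i,j)\big)\rho_j^L-\kappa'i\rho_i^L,\qquad i\le L. \tag{16}$$
Under our hypotheses, $\rho^L$ increases with $L$ to the mass-conserving solution $\rho$, on an interval extending beyond $\tau_0$ [18, Theorem 2.1 and its proof].

The moments of $\rho^L$ satisfy the moment equations for $\kappa(i+j)$, respectively $\kappa ij$, as upper bounds. By induction on the order, they are bounded by the moments for these solvable kernels, whose solutions have exponential tails [2]. So $\sum_me^{2\vartheta m}\rho_m(s)\le C$ on this interval, for some $\vartheta>0$.

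*Step 1: regularity.* Call a history $\eta$-regular if
$$\sup_{s\le t}\sum_ii\,|N_i(s)/M-\rho_i(Ms)|\le\eta.$$
This fails with probability at most $e^{-c(\eta)M}$, by the comparison idea of [18]. Up to $O(1/M)$, the drift of $(N_i/M)_{i\le L}$ is at least the right side of (16), whose off-diagonal derivatives are nonnegative. The martingale terms exceed any fixed threshold with exponentially small probability. Gronwall's inequality then bounds $N_i/M$ below by $\rho_i^L$, up to an arbitrarily small error. Both mass distributions have total mass one, so for large $L$ this gives regularity.

Let $p(M',n')$ be the probability of $n'$ clusters at the same time $t$, starting from $M'$ monomers. Suppose $(M'/M,n'/M,\tau)$ is within $\zeta$ of $(1,\Phi_0,\tau_0)$. By rescaling, the preceding estimate also holds for this system when $\zeta$ is small.

With high probability, the process enters level $n'$ at a scaled time within $C\zeta$ of $\tau_0$. It stays there for a mean time at least $c/M^2$, so this level has probability at least $c/M$ at some such time. By (3), or by waiting at a rate at most $CM^2$, we get $p(M',n')\ge e^{-C\zeta M}$.

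Thus for each $\eta$ we can choose $\zeta\le\eta$ so that, throughout this neighbourhood, irregularity has *conditional* probability at most $e^{-\zeta M}$.

*Step 2: removing clusters.* Let $\mathcal N$ count ordered tuples of distinct final clusters with masses $m_1,\dots,m_k$. Suppose their total mass $\bar m$ is at most $\zeta'M$, where $\zeta'\ll\zeta$. Removing these clusters leaves a history of $M'-\bar m$ monomers.

If that history is regular, the survival factor of the removed trees equals, within $e^{O(\eta\bar m)}$, the one computed with loss rates $\sum_jK(i,j)\rho_j$. Their mutual interaction is $O(\bar m^2/M)$ and is included in this error. Irregular remainders are negligible, because the survival factor computed with $\rho$ is at least $e^{-C\zeta'M}$. Summing the weights of trees of mass $m$ with these loss rates gives $\rho_m(\tau)$, by iterating the Smoluchowski equation. Counting labels as in (4), we obtain
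$$\mathbb E[\mathcal N;N(t)=n']=e^{O(\eta\bar m)}\,p(M'-\bar m,n'-k)\prod_{r=1}^kM\rho_{m_r}(\tau). \tag{17}$$
The implied constant is independent of $\eta$.

For $k=1$ and $m=1,2$, regularity also shows that the left side is $e^{O(\eta)}M\rho_m(\tau)p(M',n')$. Hence $p(M'-m,n'-1)=e^{O(\eta)}p(M',n')$ for these two masses. Since
$$(\bar m,k)=(\bar m-k)(2,1)+(2k-\bar m)(1,1),$$
at most $2\bar m$ such steps turn (17) into
$$\mathbb E[\mathcal N\mid N(t)=n]\le\prod_rM\rho_{m_r}(\tau)e^{C\eta m_r}. \tag{18}$$

*Step 3: conclusion.* Fix $\eta$ with $C\eta\le\vartheta$, and choose $L_0$ with $\sum_{m>L_0}m\rho_m\le\zeta'/2$. Let $\mathcal G$ be the event of $(\zeta'/2)$-regularity. After shrinking the neighbourhood, Step 1 makes $\mathcal G^c$ conditionally exponentially unlikely. On $\mathcal G$, clusters heavier than $L_0$ have total mass at most $\zeta'M$. Summing (18) therefore verifies the hypothesis of Lemma 4. ∎

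### 3.5 Comparison with biasing in time

Let $t_*$ be the time of the last collision. The method of [4] samples it from the law $P_w\propto e^{wt}P$ and joins the histograms for different $w$. Exponential biasing can miss non-convex parts of a large deviation function, such as those found for the product kernel in [6]. We show that an exponential obstruction already occurs among the kernels covered by the Corollary.

**Theorem 3.** *Let $N=M/2$ with $8\mid M$. Let $K=1$, except that $K(2,2)=\varepsilon_0$. There are constants $\varepsilon_0,\tau_1,c>0$ such that, for every $w$ for which $P_w$ is normalizable,*
$$P_w(\tau_1\le Mt_*\le2\tau_1)\le e^{-cM}.$$

*Proof.* Call a collision *mixed* if it is not between two monomers. Consider collisions $M/8+1$ to $M/4$. Until $M/256$ mixed collisions have occurred, there are at least $M/2$ monomers and $M/16$ other clusters. So each of these collisions is mixed with conditional probability at least $1/16$, for any $\varepsilon_0\le1$. By the Chernoff bound, at least $M/256$ mixed collisions occur by step $M/4$, except with probability $e^{-M/1024}$.

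Each mixed collision increases $\sum_m(m-2)_+N_m$ by at least one. This sum is at most $N_1$ while there are more than $M/2$ clusters. Outside the exceptional event, we therefore have $N_1\ge M/256$ and $\mathcal R\ge cM^2$ until the last collision. An exponential moment bound for the waiting times gives
$$\Pr[Mt_*\ge\tau_1]\le2e^{-M/1024},$$
with $\tau_1$ independent of $\varepsilon_0$. For $w\le0$, the bias only lowers this probability.

Now let $w>0$. The reachable state with $M/2-1$ dimers and two monomers has rate at most $\varepsilon_0M^2/8+M$. Normalizability requires $w$ to be smaller than this rate. Since $\mathbb Ee^{wt_*}\ge1$, the probability in the theorem is at most
$$2\exp(\varepsilon_0\tau_1M/4+2\tau_1-M/1024).$$
Choose $\varepsilon_0$ small. ∎

Even independent samples from $P_w$ thus need exponentially many trials to enter this range of times.

### 3.6 Hardness for unrestricted cluster sizes

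Finally, we show that $P_B$ cannot in general be replaced by $P$ in Theorem 1.

**Theorem 4.** *Fix $\alpha>1$. There is a constant $\tau$ for which the following problem is NP-hard. Given $M$ and a table with $1\le K(i,j)\le(ij)^\alpha$, approximate $P(M,M/2,\tau/M)$ within a factor $e^M$.*

*Proof.* It is NP-hard to distinguish graphs with an independent set of size $k$ from graphs with none larger than $k/2$ [19]. Given a graph on $r$ vertices, choose an even $M$, polynomial in $r$, with $M\ge r^4$ and $M^{\alpha-1}\ge(4r)^\alpha$.

Put $s=\lfloor M/(2k)\rfloor-r$, and associate the *special* masses $s+1,\dots,s+r$ with the vertices. Define the kernel as follows:

- $K(i,j)=ij$ if neither mass is special;
- $K(i,j)=M^2$ if both are special and their vertices are equal or adjacent;
- $K(i,j)=1$ otherwise.

The required bounds hold because $s\ge M/(4r)$.

Suppose no independent set is larger than $k/2$, and consider a state with more than $M/2$ clusters. Either $\mathcal R\ge M^2$, or the special clusters form an independent set and carry mass at most $M/4$. In the second case there are $n'\ge M/2-r$ other clusters, of total mass $M'\ge3M/4$. Their rate is smallest when all but one are monomers, so
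$$\mathcal R\ge(n'-1)(M'-n'/2)\ge M^2/5.$$
Since $P\le M^4\Pr[t_*>t]$, the exponential moment of $t_*$ at $0.18M^2$ gives
$$P\le M^4\,10^Me^{-0.18\tau M}.$$

Suppose instead that there is an independent set of size $k$. Build its $k$ special clusters, and one further cluster of mass $O(r^2)$ that brings the number of collisions to $M/2-1$. Form each special cluster by joining two nearly equal halves, which are not special.

This requires assembling $b\le2k+1$ blocks, of masses $m_i$ and total mass $\bar m\le M$. Assemble them during $[0,1/(2M)]$. By Cayley's formula, a labelled block has weight $m_i^{m_i-2}(2M)^{1-m_i}$. Join the halves during $[1/(2M),1/M]$. Throughout, $\mathcal R\le M^2/2$. The probability of this construction is at least
$$\frac{M!}{(M-\bar m)!\,b!}\,(2M)^{-\bar m}\,e^{-M/2}\prod_i\frac{m_i^{m_i-2}}{m_i!}\ \ge\ e^{-C_1M},$$
with an absolute constant $C_1$. The resulting state has $\mathcal R=(1/8+o(1))M^2$. Waiting in it until time $t$ gives
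$$P\ge e^{-C_1M-0.13\tau M}.$$
For a sufficiently large constant $\tau$, the two bounds differ by a factor greater than $e^{3M}$. ∎

## 4. Summary and Conclusion

We have given a Monte Carlo algorithm for rare events in CCA with proved bounds on its cost and error. It generates independent trajectories, so no equilibration or autocorrelation time enters. For every bounded positive kernel, it yields a fully polynomial randomized approximation scheme throughout the large deviation regime, including cases where biasing the total time is exponentially slow. For unbounded kernels of polynomial growth, it computes the gel-free part of the probability. We showed that this part is essentially the whole probability near the typical evolution of the standard kernels.

The results have two limitations. First, the number $d$ of collective variables is independent of $M$ but can be large, unless the kernel is positive semidefinite. The guarantee is asymptotic, and we have not tested an implementation.

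Second, trajectories containing a gel are not covered. Theorem 4 rules out a general polynomial algorithm for them when $\alpha>1$, unless NP has randomized polynomial-time algorithms. Whether such an algorithm exists for $\alpha\le1$, or for homogeneous kernels, remains open.
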